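# Decoding Thresholds and Sum-Capacity of Fading Multiaccess Relay Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ergodic fading orthogonal multiaccess relay channels (MARCs) are studied, in which $K$ users reach a destination with the help of a half-duplex relay and every node knows the fading state. The sum-capacity was previously known when a decode-and-forward (DF) relay meets the cutset bound. A new outer bound on the capacity region and a relay that decodes selectively yield three results. First, for every fading law with a density, the cutset bound on the sum-rate is tight if and only if the capacity $C_0$ of the relay link is at most an explicit threshold $T$. Second, for a class of MARCs the sum-capacity is determined above $T$, where the cutset bound is strictly loose. Third, for fading laws of full support, such as Rayleigh fading, DF maximizes a weighted sum of rates if and only if it meets the cut at the destination, and selective decoding achieves the sum-capacity if and only if $C_0\le T$. The last statement rests on flash signaling, which also shows that the capacity of the symmetric Gaussian primitive relay channel has slope one at $C_0=0$. The sum-capacity above $T$ remains open in general.

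**Index Terms.** Multiple-access relay channel, decode-and-forward, cutset bound, ergodic capacity.

## I. Introduction

A relay can raise the throughput of a wireless uplink by forwarding what it overhears. The multiaccess relay channel [2] is the basic model of such an uplink, and its standard coding schemes and cutset bound descend from [3]. We consider the orthogonal MARC, where the users share one channel and the relay transmits on another.

Sankar, Liang, Mandayam, and Poor [1] found the optimal DF power policies for this model under ergodic fading. They separate several cases according to how the rate polymatroids at the relay and the destination intersect. They obtain the sum-capacity in their case 3b, where the sum-rate at the destination is the only bottleneck, and leave optimal relaying in the other cases open. For one user, Liang, Veeravalli, and Poor [4] let the relay decode only in favorable states and obtain capacity under conditions in which the cutset bound is met.

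Stronger converses are known for one user without fading. The cutset bound is loose for the Gaussian relay channel with a noiseless relay link, called the primitive relay channel [5]–[8]. El Gamal, Gohari, and Nair [9] give a general bound that recovers the Gaussian bound of [6]. They also observe that, for product-form discrete channels, the cut at the destination can be met only if partial DF meets it. Capacities below the cutset bound are known for modulo-sum and certain state-dependent relay channels [10], [11]. A recently proposed formula for the general relay channel [12] was refuted in [13].

We first show that selective decoding removes all the mixed cases of [1] from the sum-rate (Theorem 1). We then extend the Gaussian converse of [6], [8], [9] to the capacity region with any number of users and arbitrary fading (Theorem 2). Together these give the exact range in which the cutset bound on the sum-rate is tight (Theorem 3). Under Rayleigh fading this range is nonempty for every geometry, including those where DF is never optimal.

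Next, we find the sum-capacity in a regime where the cutset bound is loose (Theorem 4). In particular, DF can be optimal throughout case 3c of [1], where the sum-rates at the two receivers are equal. We know of no earlier exact capacity below the cutset bound for a fading Gaussian relay channel with independent noises and nonzero links. Finally, for fading of full support, we determine exactly when DF and selective DF are optimal (Theorem 5).

Section II fixes the model. Sections III and IV give the inner and outer bounds. Section V contains the capacity theorems and examples, and Section VI concludes. The two longer proofs are in the Appendix.

## II. Channel Model and Preliminaries

### A. Orthogonal Half-Duplex MARC

Users $k\in\mathcal K=\{1,\dots,K\}$ have independent messages. The relay and the destination receive
$$
Y_r=\sum_kH_{r,k}X_k+Z_r,\qquad Y_d=\sum_kH_{d,k}X_k+Z_d ,
$$
where the noises are independent and i.i.d. $\mathcal{CN}(0,1)$. The vector $\underline H$ of the $2K$ gains is stationary, ergodic, and known at all nodes. We assume that $\mathbb E\log(1+\|\underline H\|^2)<\infty$ and that no $H_{d,k}$ vanishes almost surely. User $k$ has power at most $\bar P_k>0$, averaged over time, messages, and fading.

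The relay transmits on an orthogonal fading link of capacity $C_0\in(0,\infty)$. Our converses apply to the actual link, and our schemes use it as a noiseless pipe. Rates, including $C_0$, are in nats per use of the users' channel. To recover the bandwidth fraction $\theta$ of [1], replace $\bar P_k$ by $\bar P_k/\theta$ and multiply rates by $\theta$.

A *policy* is a function $P(\underline H)\in\mathbb R_+^K$ with $\mathbb EP_k\le\bar P_k$. User $k$ is *active* in a state if $P_k>0$ there. Put $a_k=|H_{r,k}|^2$, $b_k=|H_{d,k}|^2$, and $g_k=(H_{r,k},H_{d,k})^T$. For powers $p$ and $\mathcal S\subseteq\mathcal K$, define
$$
r_{\mathcal S}=\log\Big(1+\sum_{k\in\mathcal S}a_kp_k\Big),\qquad 
d_{\mathcal S}=\log\Big(1+\sum_{k\in\mathcal S}b_kp_k\Big),
$$
$$
M_{\mathcal S}=\sum_{k\in\mathcal S}p_kg_kg_k^\dagger,\qquad 
s_{\mathcal S}=\log\det(I+M_{\mathcal S}),\qquad 
\Gamma_{\mathcal S}=\sum_{k\in\mathcal S}p_kH_{d,k}H_{r,k}^* .
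$$
The subscript is dropped when $\mathcal S=\mathcal K$. Under an expectation, $p=P(\underline H)$. We write $R_{\mathcal S}=\sum_{k\in\mathcal S}R_k$ and denote the sum-capacity by $C_{\rm sum}$.

### B. Polymatroids and Known Bounds

**Lemma 1** ([14, Cor. 46.1c]). *Let $f_1,f_2$ be nondecreasing submodular set functions that vanish on $\emptyset$. The largest $R_{\mathcal K}$ over nonnegative rates with $R_{\mathcal S}\le\min\{f_1(\mathcal S),f_2(\mathcal S)\}$ for all $\mathcal S$ is $\min_{\mathcal S}[f_1(\mathcal S)+f_2(\mathcal K\setminus\mathcal S)]$.*

**Proposition 1** ([1, Theorems 2 and 6]). *DF achieves the union over policies of the regions*
$$
R_{\mathcal S}\le\min\{\mathbb Er_{\mathcal S},\ \mathbb Ed_{\mathcal S}+C_0\},\qquad\emptyset\ne\mathcal S\subseteq\mathcal K .
$$
*Replacing $r_{\mathcal S}$ by $s_{\mathcal S}$ gives the cutset outer bound.*

By Lemma 1, the corresponding sum-rates are
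$$
R_{\rm DF}=\sup_P\min\Big\{\mathbb Er,\ C_0+\min_{\mathcal S\ne\mathcal K}\mathbb E[r_{\mathcal S}+d_{\mathcal K\setminus\mathcal S}]\Big\},\tag{1}
$$
$$
R_{\rm CS}=\sup_P\min\{\mathbb Es,\ \mathbb Ed+C_0\}.\tag{2}
$$
No mixed terms occur in (2), because $s_{\mathcal S}+d_{\mathcal K\setminus\mathcal S}\ge d_{\mathcal S}+d_{\mathcal K\setminus\mathcal S}\ge d$.

### C. Opportunistic Water-Filling

Without the relay, the sum-capacity is $C_{\rm MAC}=\max_P\mathbb Ed$. There are prices $\nu_k^\circ>0$ such that every optimal policy maximizes $d-\nu^\circ\cdot p$ in almost every state [15], [16]. Call the fading *tie-free* if, almost surely, $\max_kb_k/\nu_k^\circ$ is at most one or is attained by only one user. This holds if $K=1$ or if $\underline H$ has a density.

For tie-free fading the optimal policy $P^\circ$ is almost surely unique. It gives power $(1/\nu_k^\circ-1/b_k)^+$ to the maximizing user and none to the others. Under $P^\circ$, define
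$$
T=\mathbb E\big[(r-d)^+\big],\qquad 
\Delta_k=\mathbb E\big[(r-d)\mathbf 1\{P_k^\circ>0\}\big].\tag{3}
$$

## III. $K$-User Orthogonal MARC: Selective DF Sum-Rate

Selective DF (SDF) is a form of partial DF [3] in which the fading state determines which users the relay decodes. For $K=1$ it is the state partition of [4]. Let
$$
\phi=\max_{\mathcal N\subseteq\mathcal K}\,(r-r_{\mathcal N}+d_{\mathcal N})\ \ge\ \max\{r,d\}.
$$

**Theorem 1.** *The sum-rate*
$$
R_{\rm SDF}=\sup_P\min\{\mathbb E\phi,\ \mathbb Ed+C_0\}\tag{4}
$$
*is achievable, and $R_{\rm SDF}\ge R_{\rm DF}$.*

*Proof.* Fix $P$, and in each state let $\mathcal N$ attain $\phi$. Every user has two independent Gaussian codebooks, one direct and one relayed. It sends a symbol of its direct codeword if it belongs to $\mathcal N$, and of its relayed codeword otherwise.

Treat the direct codewords as noise. Proposition 1 then applies to the relayed messages with
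$$
r'_{\mathcal S}=r_{\mathcal S\cup\mathcal N}-r_{\mathcal N},\qquad d'_{\mathcal S}=d_{\mathcal S\cup\mathcal N}-d_{\mathcal N}.
$$
Correlation between the two effective noises does not affect DF. Since $\mathcal N$ maximizes $d_{\mathcal N}-r_{\mathcal N}$, we have $r'_{\mathcal S}\ge d'_{\mathcal S}$. Hence $r'_{\mathcal S}+d'_{\mathcal K\setminus\mathcal S}\ge d'_{\mathcal K}$ by submodularity, and Lemma 1 gives the relayed sum-rate $\min\{\mathbb Er'_{\mathcal K},\mathbb Ed'_{\mathcal K}+C_0\}$.

The destination cancels the relayed codewords and decodes the direct ones at sum-rate $\mathbb Ed_{\mathcal N}$. Adding the two rates gives (4). Comparison with (1) gives $R_{\rm SDF}\ge R_{\rm DF}$. ∎

*Remark 1.* The $2^K-2$ inactive cases of [1], and their boundary cases, come from the mixed terms in (1). None of them arises in (4).

## IV. Outer Bounds

For $m\in[0,1]$, define
$$
\psi_{\mathcal S}(p,m)=\inf_{c\in\mathbb C,\ |c|<1}\log\frac{\det\big(M_{\mathcal S}+\Lambda(cm)\big)}{1-|c|^2},
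\qquad\Lambda(z)=\begin{pmatrix}1&z^*\\ z&1\end{pmatrix}.\tag{5}
$$

**Theorem 2.** *For every achievable rate tuple there are a policy $P$ and a function $m(\underline H)\in(0,1]$ such that, for all nonempty $\mathcal S\subseteq\mathcal K$,*
$$
R_{\mathcal S}\le\mathbb Ed_{\mathcal S}+C_0-\mathbb E\log\frac1{m^2},\tag{6}
$$
$$
R_{\mathcal S}\le\mathbb E\psi_{\mathcal S}(P,m).\tag{7}
$$

The proof is in Appendix A. The term $\mathbb E\log(1/m^2)$ measures how much of the relay link describes the relay's own noise. When it is small, the two receiver noises can be coupled without changing the destination's view. This lowers the bound (7).

**Lemma 2.**

*(i) The function $\psi_{\mathcal S}$ is concave and upper semicontinuous in $(p,m)$, and $0\le\psi_{\mathcal S}\le s_{\mathcal S}$. If $m>0$ and $\Gamma_{\mathcal S}\ne0$, then $\psi_{\mathcal S}<s_{\mathcal S}$.*

*(ii) For $m>0$ and every complex $\rho$ with $|\rho|<1$,*
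$$
\psi\le r+\frac{|\rho|^2\log(1/m^2)+\sum_kp_k|H_{d,k}-\rho H_{r,k}|^2}{1-|\rho|^2}.\tag{8}
$$
*The same inequality holds with the receivers $r$ and $d$ interchanged.*

*Proof.* (i) The matrix in (5) is positive definite and affine in $(p,m)$. So $\psi_{\mathcal S}$ is an infimum of continuous concave functions. The determinant is at least $\det\Lambda(cm)\ge1-|c|^2$, and $c=0$ gives $s_{\mathcal S}$. For $c=\epsilon\Gamma_{\mathcal S}$, the ratio in (5) is $e^{s_{\mathcal S}}-2\epsilon m|\Gamma_{\mathcal S}|^2+O(\epsilon^2)$, which gives strictness.

(ii) Let $t=|\rho|^2$ and let $w$ be the sum in (8). Let $\lambda\ge1$ solve
$$
\lambda+tm^2/\lambda=1+t+w .
$$
Such a root exists because the left side is at most $1+t$ at $\lambda=1$. Choose $c=\rho m/\lambda$ and $v=(-\rho,1)$. Hadamard's inequality, applied after subtracting $\rho$ times the first coordinate from the second, gives
$$
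\det(M+\Lambda(cm))\le e^r\,v(M+\Lambda(cm))v^\dagger=e^r\big(w+1+t-2tm^2/\lambda\big)=e^r\lambda(1-|c|^2).
$$
Thus $\psi\le r+\log\lambda$. Applying $y\ge1+\log y$ to $\lambda$ and to $m^2/\lambda$ in the defining equation yields
$$
(1-t)\log\lambda\le t\log(1/m^2)+w .
$$
This proves (8). Definition (5) is symmetric in the two receivers, which gives the last claim. ∎

*Remark 2.* For one user without fading, Theorem 2 reduces to the Gaussian bound of [6], [9]. Its proof combines the transport coupling of Bai, Wu, and Özgür [8] with Sato's device of correlating receiver noises [17].

## V. Optimal Policies and Sum-Capacity

### A. Tightness of the Cutset Bound

**Theorem 3.** *Suppose that the fading is tie-free.*

*(a) $C_{\rm sum}=C_{\rm MAC}+C_0$ if and only if $C_0\le T$. In this range SDF with the policy $P^\circ$ is optimal.*

*(b) If $\underline H$ has a density, then $C_{\rm sum}=R_{\rm CS}$ if and only if $C_0\le T$.*

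*(c) $R_{\rm DF}=C_{\rm MAC}+C_0$ if and only if*
$$
\Delta_k\ge0\ \text{ for all }k\qquad\text{and}\qquad C_0\le\sum_k\Delta_k.\tag{9}
$$

*Proof.* (a) Always $C_{\rm sum}\le R_{\rm CS}\le C_{\rm MAC}+C_0$. Under $P^\circ$ we have $\mathbb E\phi\ge C_{\rm MAC}+T$, so Theorem 1 gives equality when $C_0\le T$.

Conversely, suppose that $C_{\rm sum}=C_{\rm MAC}+C_0$, and take $(P,m)$ from Theorem 2. Inequality (6) forces $P=P^\circ$ and $m=1$ almost surely.

Consider a state with an active user, who is necessarily the only one. Apply Lemma 2(ii), starting from that user's stronger receiver, with $\rho$ the ratio of its weaker gain to its stronger gain. This gives $\psi\le\max\{r,d\}$. If the two magnitudes are equal, use $(1-\epsilon)\rho$ instead, which leaves an error of $O(\epsilon)$. In a state with no active user, $\psi=0$. Hence (7) gives $C_{\rm MAC}+C_0\le C_{\rm MAC}+T$.

(b) Sufficiency follows from (a). Suppose that $C_{\rm sum}=R_{\rm CS}$, and take $(P,m)$ from Theorem 2. Since $\psi\le s$, the policy $P$ attains (2).

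We claim that $\Gamma\ne0$ with positive probability. By Lagrange duality, there are $\gamma\in[0,1]$ and $\nu\ge0$ such that $P$ maximizes $\gamma d+(1-\gamma)s-\nu\cdot p$ almost surely. Every $\nu_k$ is positive, since otherwise no maximum would exist. Also $P\ne0$ with positive probability.

In a state with $P\neq0$ and $\Gamma=0$, the matrix $I+M$ is diagonal. Every active user then satisfies the stationarity condition
$$
(1-\gamma)e^{-r}a_k+e^{-d}b_k=\nu_k .
$$
There are three possibilities.

- With one active user, $\Gamma=0$ requires one of its gains to vanish.
- With two, the ratio of their products $H_{d,k}H^*_{r,k}$ must be real.
- With three or more, three of the vectors $(a_k,b_k,\nu_k)$ must be linearly dependent.

Each event has probability zero under a density, which proves the claim.

Lemma 2(i) now gives $\mathbb Es>\mathbb E\psi\ge R_{\rm CS}$. If $R_{\rm CS}<C_{\rm MAC}+C_0$, then by concavity $(1-\epsilon)P+\epsilon P^\circ$ makes both terms of (2) exceed $R_{\rm CS}$ for small $\epsilon$. This is impossible. So $C_{\rm sum}=C_{\rm MAC}+C_0$, and (a) applies.

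(c) The supremum in (1) is attained, by the limiting argument at the end of Appendix A. If it equals $C_{\rm MAC}+C_0$, the term $\mathcal S=\emptyset$ forces $P=P^\circ$. Under $P^\circ$,
$$
\mathbb E[r_{\mathcal S}+d_{\mathcal K\setminus\mathcal S}]=C_{\rm MAC}+\sum_{k\in\mathcal S}\Delta_k\qquad\text{for all }\mathcal S\subseteq\mathcal K .
$$
Substitution in (1) gives (9), in both directions. ∎

*Remark 3.* We have $T\ge\sum_k\Delta_k$, with strict inequality whenever the scheduled user is sometimes heard better by the destination. For $K=1$, sufficiency in (a) is essentially contained in [4].

### B. Sum-Capacity Below the Cutset Bound

**Theorem 4.** *Let $\gamma\in(0,1)$ and $\nu\in\mathbb R_+^K$, and let $P$ be a policy with $\mathbb EP_k=\bar P_k$ for all $k$. Suppose that in almost every state there are a labeling $(u,v)\in\{(r,d),(d,r)\}$ of the receivers and a number $\rho$ with $|\rho|^2\le\gamma$ such that:*

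*1) $H_{v,k}=\rho H_{u,k}$ for every active user;*

*2) for every user, with equality for the active ones,*
$$
\frac{\gamma b_k}{1+\sum_jb_jP_j}+\frac{(1-\gamma)|H_{u,k}|^2}{1+\sum_j|H_{u,j}|^2P_j}+\frac{(1-\gamma)|H_{v,k}-\rho H_{u,k}|^2}{1-|\rho|^2}\le\nu_k.\tag{10}
$$

*If $C_0=\mathbb E(r-d)^+$ under $P$, then*
$$
C_{\rm sum}=\mathbb E\max\{r,d\}.
$$
*SDF achieves this rate, and so does DF if $u=r$ in all states. If, in addition, $\mathbb Ed<C_{\rm MAC}$ and $\min\{r,d\}>0$ with positive probability, then $C_{\rm sum}<R_{\rm CS}$.*

*Proof.* Theorem 1 gives achievability. If $u=r$ in all states, condition 1 gives $r_{\mathcal N}\ge d_{\mathcal N}$ for all $\mathcal N$. One may then take $\mathcal N=\emptyset$, which is DF.

For the converse, take $(P',m)$ from Theorem 2. Combining (6) and (7) with weights $\gamma$ and $1-\gamma$ gives
$$
C_{\rm sum}\le\gamma C_0+\mathbb E\big[\gamma d(P')-\gamma\log(1/m^2)+(1-\gamma)\psi(P',m)\big].
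$$
Let $u(p)$ denote $r(p)$ or $d(p)$ according to the labeling. Since $|\rho|^2\le\gamma$, we have $(1-\gamma)|\rho|^2/(1-|\rho|^2)\le\gamma$. By Lemma 2(ii), the bracket is therefore at most $L(P')$, where
$$
L(p)=\gamma d(p)+(1-\gamma)u(p)+\frac{1-\gamma}{1-|\rho|^2}\sum_kp_k|H_{v,k}-\rho H_{u,k}|^2 .
$$
The function $L$ is concave, and (10) says that $P$ maximizes $L(p)-\nu\cdot p$. By condition 1, $L(P)=\gamma d+(1-\gamma)\max\{r,d\}$. Since $\mathbb EP'\le\bar P=\mathbb EP$,
$$
C_{\rm sum}\le\gamma(C_0+\mathbb Ed)+(1-\gamma)\mathbb E\max\{r,d\}=\mathbb E\max\{r,d\}.
$$

For the last claim, $e^s\ge1+\sum_k(a_k+b_k)P_k$ gives $\mathbb Es>C_{\rm sum}$, while $\mathbb Ed+C_0=C_{\rm sum}$. Mixing $P$ with a small multiple of a policy attaining $C_{\rm MAC}$ makes both terms of (2) exceed $C_{\rm sum}$. ∎

*Remark 4.* Suppose that $H_{r,k}=\beta H_{d,k}$ for all $k$, where $\beta$ may depend on the state and $\min\{|\beta|^2,|\beta|^{-2}\}\le\gamma$. This covers every single-user channel whose gain ratio is bounded away from one in magnitude. The third term of (10) then vanishes, and (10) is the optimality condition for maximizing $\mathbb E[\gamma d+(1-\gamma)\max\{r,d\}]$. Thus every maximizer gives an exact point of the capacity curve.

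### C. Optimality of DF and Selective DF

Say that the fading has *full support* if $\underline H$ has a density and every nonempty open subset of $\mathbb C^{2K}$ has positive probability. Independent Rayleigh or Rician gains are examples. For positive weights $\mu$, let $V_{\rm MAC}(\mu)$ be the largest $\mu\cdot R$ without the relay, and let $\mu_{\max}=\max_k\mu_k$.

**Theorem 5.** *Suppose that the fading has full support.*

*(a) DF maximizes $\mu\cdot R$ over the capacity region if and only if it attains $V_{\rm MAC}(\mu)+\mu_{\max}C_0$. In particular, $R_{\rm DF}=C_{\rm sum}$ if and only if (9) holds.*

*(b) $R_{\rm SDF}=C_{\rm sum}$ if and only if $C_0\le T$.*

Part (b) needs a scheme that beats decoding however highly the relay link is priced. The following lemma, proved in Appendix B, supplies one.

**Lemma 3.** *Let $Y_r=\sqrt bX+Z_r$ and $Y_d=\sqrt bX+Z_d$. Let $0<\nu<b$ and $0\le\gamma<1$. There are a two-component Gaussian mixture $X$ and a threshold test $J=\mathbf 1\{\operatorname{Re}Y_r>y\}$ such that*
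$$
I(X;Y_d,J)-\gamma H(J|Y_d)-\nu\mathbb E|X|^2>\max_{p\ge0}\,[\log(1+bp)-\nu p].\tag{11}
$$

*Proof of Theorem 5.* Order the weights as $\mu_1\ge\dots\ge\mu_K$ and put $\mu_{K+1}=0$. Sum (6) over $\mathcal S=\{1,\dots,j\}$ with coefficients $\mu_j-\mu_{j+1}$. This gives $\mu\cdot R\le V_{\rm MAC}+\mu_1C_0$, which proves sufficiency in (a). Sufficiency in (b) is Theorem 3(a).

For necessity, suppose that the scheme in question is optimal but falls short of $V_{\rm MAC}+\mu_1C_0$. In (b), all weights equal one, and the shortfall follows from $C_0>T$.

Let $V(c,\bar p)$ be the largest $\mu\cdot R$ with powers $\bar p$ and a noiseless relay link of rate $c$. It is nondecreasing, and it is concave by time sharing. The scheme attains $V(C_0,\bar P)$. Let $(\gamma,\nu)\ge0$ be a supergradient at this point. Then
$$
V_{\rm MAC}=V(0,\bar P)\le V(C_0,\bar P)-\gamma C_0 ,
$$
so $\gamma<\mu_1$. Every $\nu_k$ is positive, since $V$ is unbounded in $\bar p_k$.

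Call $\mu\cdot R-\gamma c-\nu\cdot\bar p$ the *profit* of a scheme. No scheme has profit above
$$
\Pi=V(C_0,\bar P)-\gamma C_0-\nu\cdot\bar P .
$$
Profits add when schemes operate on disjoint sets of states. We construct a scheme with profit above $\Pi$. Fix $b>\nu_1/\mu_1$.

(a) Let $P$ and $R$ be the optimal DF policy and rates. The event
$$
\mathcal E=\{|b_1-b|\le\epsilon,\ \ a_k\le\epsilon\text{ for all }k,\ \ b_k\le\epsilon\text{ for }k\ne1\}
$$
has positive probability. Switch $P$ off on $\mathcal E$, and put
$$
\eta=\epsilon\,\mathbb E\Big[\mathbf 1_{\mathcal E}\sum_kP_k\Big],\qquad \zeta=\mathbb E[\mathbf 1_{\mathcal E}\log(1+bP_1)] .
$$
Each $\mathbb Er_{\mathcal S}$ falls by at most $\eta$, and each $\mathbb Ed_{\mathcal S}$ by at most $\zeta+\eta$. So DF achieves the rates $(R_k-\eta)^+$ on the remaining states with a link of rate $C_0+\zeta$.

On $\mathcal E$, let user 1 send a fresh message directly at constant power. Put $\epsilon'=\epsilon\sum_k\mu_k$ and take $\epsilon'<\min_k\nu_k$. The total profit exceeds $\Pi$ by at least
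$$
\Pr(\mathcal E)\Big\{\max_p[\mu_1\log(1+(b-\epsilon)p)-\nu_1p]-\max_p[\gamma\log(1+bp)-(\nu_1-\epsilon')p]\Big\}.
$$
This is positive for small $\epsilon$, because $\gamma<\mu_1$ and $\mu_1b>\nu_1$. The statement about (9) now follows from Theorem 3(c).

(b) Define
$$
\ell(\underline h)=\max_{p\ge0}\,[(1-\gamma)\phi+\gamma d-\nu\cdot p].
$$
For each fixed $\mathcal N$ in the definition of $\phi$, the derivative of the first two terms in $p_k$ is at most $2/p_k$. Hence maximizers satisfy $p_k\le2/\nu_k$, and $\ell$ is continuous.

By (4), $\Pi\le\mathbb E\ell$. On any set $\mathcal F$ of states, SDF with the maximizing powers and link rate $\mathbb E[\mathbf 1_{\mathcal F}(\phi-d)]$ earns the profit $\mathbb E[\mathbf 1_{\mathcal F}\ell]$.

Consider the state with $H_{r,1}=H_{d,1}=\sqrt b$ and all other gains zero. There $\ell$ is the right side of (11) with $\nu=\nu_1$. Fix $X$ and the threshold from Lemma 3. The left side of (11) is continuous in the gains by dominated convergence. It therefore exceeds $\ell$ on a neighborhood $\mathcal E$ of this state.

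On $\mathcal E$, let user 1 alone transmit, with input law $X$. The relay conveys $J$ by Slepian–Wolf coding at rate $\mathbb E[\mathbf 1_{\mathcal E}H(J|Y_d)]$. The destination then decodes at rate $\mathbb E[\mathbf 1_{\mathcal E}I(X;Y_d,J)]$, as in compress-and-forward [3]. Using SDF off $\mathcal E$ gives a total profit above $\mathbb E\ell\ge\Pi$, a contradiction. ∎

*Remark 5.* Theorem 7 of [1] imposes case 3b on the cutset bound. That hypothesis must instead be imposed on DF. The cutset bound is in case 3b for all $C_0<\mathbb E[s-d]$, evaluated at $P^\circ$. Under full support this quantity exceeds $T$, and DF is not optimal between the two values.

**Corollary 1.** *For $K=1$ and constant gains with $a_1=b_1=b>0$,*
$$
\lim_{C_0\downarrow0}\frac{C_{\rm sum}-\log(1+b\bar P_1)}{C_0}=1 .
$$

*Proof.* The ratio is at most one. Fix $\gamma<1$ and apply Lemma 3 with $\nu=b/(1+b\bar P_1)$, after rotating the receiver phases. Use its scheme for a fraction $\epsilon$ of the time, so that $C_0=\epsilon H(J|Y_d)$. Use direct Gaussian signaling with the remaining power otherwise. Expanding to first order in $\epsilon$ and using (11), the rate exceeds $\log(1+b\bar P_1)+\gamma C_0$ for all small $\epsilon$. ∎

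By comparison, Gaussian compress-and-forward at constant power has slope $b\bar P_1/(1+2b\bar P_1)<1/2$.

### D. Illustration of Results

*Rayleigh fading.* Take two users with equal powers and independent Rayleigh gains, with $\mathbb Eb_k=1$ and $\mathbb Ea_k=\bar a$. The policy $P^\circ$ schedules the user $\kappa$ with the larger $b_k$, and
$$
\Pr(a_\kappa/b_\kappa>x)=\frac{2}{(1+x/\bar a)(2+x/\bar a)} .
$$
As the powers grow, $r-d\to\log(a_\kappa/b_\kappa)$. Dominated convergence gives
$$
T\to\log\frac{(1+\bar a)^2}{1+2\bar a},\qquad\Delta_1+\Delta_2\to\log\frac{\bar a}2 .
$$
For $\bar a=1$ and large powers, DF is suboptimal for every $C_0$. Nevertheless, Theorem 3 gives the sum-capacity up to a threshold that tends to $\log(4/3)$.

*DF optimal throughout case 3c.* Take any $K$ and $\bar P_k=1/(6K)$. In each state, one uniformly chosen user is strong. It has $b_k=1$ and, independently of the choice, $a_k\in\{2,9\}$ with equal probability. All other gains are arbitrary numbers of magnitude at most $1/2$.

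For $0\le x<1/6$, give the strong user power $x$ when $a_k=2$ and power $1/3-x$ when $a_k=9$. Take $u=r$ and let $\rho$ be the strong user's gain ratio, so that $|\rho|^2\le1/2$. Define $\gamma$ and a common price $\nu$ by
$$
\nu=\frac\gamma{1+x}+\frac{2(1-\gamma)}{1+2x}=\frac\gamma{4/3-x}+\frac{9(1-\gamma)}{4-9x}.
$$
Then $\gamma$ increases from $1/2$ toward $1$ as $x$ increases, and $\nu\ge\frac67\gamma+\frac32(1-\gamma)$. For every other user, the left side of (10) is at most
$$
\frac14+\frac{1-\gamma}4\cdot\frac{1+|\rho|}{1-|\rho|}\le\frac14+\frac32(1-\gamma)<\nu .
$$
Theorem 4 shows that DF achieves
$$
C_{\rm sum}=\tfrac12\log[(1+2x)(4-9x)]\qquad\text{at}\qquad 
C_0=\tfrac12\log\frac{(1+2x)(4-9x)}{(1+x)(4/3-x)} ,
$$
and that this rate is strictly below the cutset bound.

These values of $C_0$ fill the interval from $T=\frac12\log\frac{120}{49}$ to $\frac12\log3$. This is all of case 3c, since $x=0$ maximizes $\mathbb Er$. At the right endpoint $C_{\rm sum}=\frac12\log4$, whereas the policy $x=1/12$ in (2) gives $R_{\rm CS}\ge\frac12\log\frac{65}{16}$.

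## VI. Concluding Remarks

For fading with a density, the cutset bound on the sum-rate is tight exactly when $C_0\le T$. Under full support, this is also the exact range in which selective decoding is optimal, and (9) is the exact range for DF. Without full support, decoding can remain optimal after the cutset bound has become loose.

We have not determined the sum-capacity for all $C_0$. Above $T$ it remains unknown for Rayleigh fading, as it does for the nonfading Gaussian primitive relay channel. We also do not know the exact threshold when scheduling ties have positive probability, or whether the condition $|\rho|^2\le\gamma$ in Theorem 4 is sharp for unequal gains. Lemma 3 shows that it cannot be dropped.

## Appendix

### A. Proof of Theorem 2

We use Talagrand's inequality [18] in one dimension. If $\zeta$ has a density and $\omega\sim\mathcal N(0,1)$ is its increasing transform, then
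$$
\mathbb E(\zeta-\omega)^2\le2D(P_\zeta\|\mathcal N(0,1)).
$$
The next lemma is a coordinatewise form of the coupling in [8].

**Lemma 4.** *Let $Z^n$ be i.i.d. $\mathcal{CN}(0,1)$, and suppose that each $\delta_i=I(Z_i;U|Z^{i-1})$ is finite. There is a function $W^n$ of $(Z^n,U)$ that is i.i.d. $\mathcal{CN}(0,1)$, is independent of $U$, and satisfies $\operatorname{Re}\mathbb E[W_iZ_i^*]\ge e^{-\delta_i/2}$ for all $i$.*

*Proof.* List the real and imaginary parts of $\sqrt2Z^n$ as $\xi_1,\dots,\xi_{2n}$, and put $\epsilon_l=I(\xi_l;U,\xi^{l-1})<\infty$. Given $(U,\xi^{l-1})$, the variable $\xi_l$ has a density almost surely. Let $\omega_l$ be its increasing transform to $\mathcal N(0,1)$ under this conditional law. The $\omega_l$ are then i.i.d. and independent of $U$.

Apply Talagrand's inequality conditionally to $\lambda\xi_l$, with $\lambda>0$, and average:
$$
\lambda^2+1-2\lambda\mathbb E[\xi_l\omega_l]\le2\epsilon_l+\lambda^2-1-2\log\lambda .
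$$
The choice $\lambda=e^{\epsilon_l}$ gives $\mathbb E[\xi_l\omega_l]\ge e^{-\epsilon_l}$. Form $W_i$ from $\omega_{2i-1}$ and $\omega_{2i}$. Since $\epsilon_{2i-1}+\epsilon_{2i}=\delta_i$, the arithmetic–geometric mean inequality completes the proof. ∎

Fix a code of length $n$, and reveal the entire fading sequence to all nodes. Until the averaging step, condition on this sequence. Let $X$ collect all user inputs, let $p_{k,i}=\mathbb E|X_{k,i}|^2$, and let $J$ be everything that the destination receives from the relay. Below, $Y_r$ and $Y_d$ denote length-$n$ sequences.

The inputs of different users are independent, and $J-Y_r-(X,Z_d^n)$ is a Markov chain. The average of $I(Y_r;J)$ over the fading is at most $nC_0$. Put
$$
U=(X,J),\qquad\delta_i=I(Z_{r,i};U|Z_r^{i-1}),\qquad m_i=e^{-\delta_i/2}.
$$
Because $Z_r^n$ is independent of $X$,
$$
\sum_i\delta_i=I(Y_r;J|X)=I(Y_r;J)-I(X;J).\tag{12}
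$$
By Fano's inequality, $n(R_{\mathcal S}-o(1))$ is at most the fading average of
$$
I_{\mathcal S}=I(X_{\mathcal S};Y_d,J|X_{\mathcal S^c}).
$$

*First bound.* We have $I(X_{\mathcal S};J|Y_d,X_{\mathcal S^c})\le I(X,Y_d;J)=I(X;J)$. The Gaussian maximum-entropy bound and (12) give
$$
I_{\mathcal S}\le\sum_id_{\mathcal S}(p_i)+I(Y_r;J)+\sum_i\log m_i^2.\tag{13}
$$

*Second bound.* Take $W^n$ from Lemma 4, applied to $Z_r^n$ and $U$. Given any $c_i$ with $|c_i|<1$, set
$$
c_i'=\frac{c_im_i}{\mathbb E[W_iZ_{r,i}^*]},\qquad Z_i'=c_i'W_i+\sqrt{1-|c_i'|^2}\,Z_{d,i}.
$$
Then $|c_i'|\le|c_i|$ and $\mathbb E[Z_i'Z_{r,i}^*]=c_im_i$. Moreover, $Z'^n$ is i.i.d. $\mathcal{CN}(0,1)$ and independent of $(X,J)$.

Let $Y'$ be $Y_d$ with $Z_d^n$ replaced by $Z'^n$. The triples $(X,J,Y')$ and $(X,J,Y_d)$ have the same law. Using the Markov chain $X-Y_r-J$,
$$
\begin{aligned}
I_{\mathcal S}&\le I(X_{\mathcal S};Y_r,J,Y'|X_{\mathcal S^c})\\
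&=I(X_{\mathcal S};Y_r|X_{\mathcal S^c})+I(X_{\mathcal S};Y'|Y_r,J,X_{\mathcal S^c})\\
&\le h(Y_r,Y'|X_{\mathcal S^c})-h(Z_r^n)-h(Y'|X,Y_r,J).
\end{aligned}
$$
Since $(X,Y_r,J)$ determines $W^n$,
$$
h(Y'|X,Y_r,J)=\sum_i\log\big(\pi e(1-|c_i'|^2)\big)\ge\sum_i\log\big(\pi e(1-|c_i|^2)\big).
$$

Each of $Z_{r,i}$ and $Z_i'$ is independent of $X$, so both are uncorrelated with the signals. After the signals of $\mathcal S^c$ are subtracted, the covariance of $(Y_{r,i},Y_i')$ is therefore at most $M_{\mathcal S}(p_i)+\Lambda(c_im_i)$. Applying the maximum-entropy bound and taking the infimum over the $c_i$ gives
$$
I_{\mathcal S}\le\sum_i\psi_{\mathcal S}(p_i,m_i).\tag{14}
$$

*Averaging.* Define
$$
(P^{(n)},m^{(n)})(\underline h)=\frac1n\sum_i\mathbb E[(p_i,m_i)\mid\underline H_i=\underline h].
$$
By stationarity, $P^{(n)}$ is a policy. Average (13) and (14) over the fading and apply Jensen's inequality, using Lemma 2(i). Then $(P^{(n)},m^{(n)})$ satisfies (6) and (7) up to $o(1)$, simultaneously for all $\mathcal S$.

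*Passage to the limit.* Komlós's theorem [19] states that a sequence bounded in $L^1$ has a subsequence whose Cesàro means converge almost surely. Let $(P,m)$ be such a limit. By concavity, the means also satisfy (6) and (7) up to $o(1)$. By Fatou's lemma, $P$ is a policy.

The functions $r_{\mathcal S}$, $d_{\mathcal S}$, and $\psi_{\mathcal S}$ are nonnegative and at most
$$
2\log(1+\|\underline H\|^2)+2\log\Big(1+\sum_kp_k\Big).
$$
They are therefore uniformly integrable over policies. Also $\log m^2\le0$. Upper semicontinuity and the reverse Fatou lemma now give (6) and (7) for $(P,m)$. Finally, (6) implies that $m>0$ almost surely. ∎

### B. Proof of Lemma 3

We add rare large pulses to a Gaussian input and let the relay report those that its noise happens to reinforce. Flash signaling is familiar from wideband communication [20], and non-Gaussian inputs are known to help oblivious relays [21].

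Rescale $X$ so that $b=1$ and $\nu<1$. The right side of (11) is attained at $p_0=1/\nu-1$. Put $\sigma^2=(1+p_0)/2$. Fix $t>0$, let $A\to\infty$, and set
$$
q=e^{-A^2/2-At},\qquad\tau=t+A^{-1/2},\qquad X=G+\sigma AB ,
$$
where $G\sim\mathcal{CN}(0,p_0)$ and $B\sim\mathrm{Bernoulli}(q)$ are independent. Then
$$
V=\operatorname{Re}Y_d/\sigma=AB+\xi,\qquad V_r=\operatorname{Re}Y_r/\sigma=AB+\xi_r .
$$
Here $\xi,\xi_r$ are jointly Gaussian, standard, and independent of $B$, with correlation $\varrho=p_0/(1+p_0)<1$. Let $J=\mathbf 1\{V_r>A+\tau\}$. Write $f$ and $Q$ for the standard normal density and tail.

With $D=D(P_V\|\mathcal N(0,1))$, we have
$$
I(X;Y_d)=\log(1+p_0)+qA^2/2-D,\qquad\nu\mathbb E|X|^2=\nu p_0+qA^2/2 .
$$
Also $I(X;J|Y_d)=H(J|Y_d)-H(J|X)$. The left side of (11) minus the right side is therefore
$$
(1-\gamma)H(J|Y_d)-H(J|X)-D.\tag{15}
$$

*The divergence.* Let $L(v)=e^{Av-A^2/2}$, so that $D=\mathbb E\log(1-q+qL(V))$. The contribution of $B=0$ is nonpositive by Jensen's inequality. On $B=1$ we have $qL(V)=e^{A(\xi-t)}$. Hence
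$$
D\le q\big(A\,\mathbb E(\xi-t)^++\log2\big)=qA\big[f(t)-tQ(t)+o(1)\big].
$$

*The entropy given the input.* The false-alarm probability is
$$
\Pr(J=1|B=0)=Q(A+\tau)\le qe^{-\sqrt A}.
$$
Any probability this small has binary entropy $o(q)$. Since $B-X-J$ is a Markov chain,
$$
H(J|X)\le H(J|B)\le q\log2+o(q).
$$

*The entropy given the output.* The indicators $J$ and $JB$ differ only on a false alarm. Thus
$$
H(J|Y_d)\ge H(JB|Y_d)-o(q)\ge\mathbb E\Big[JB\log\frac1{\Pr(B=1|Y_d)}\Big]-o(q).
$$
We have $\Pr(B=1|Y_d)\le qL(V)/(1-q)$. On $B=1$, the logarithm is therefore at least $A(t-\xi)+\log(1-q)$. Since $\mathbb E[\xi\mathbf 1\{\xi_r>\tau\}]=\varrho f(\tau)$ and $\tau\to t$,
$$
H(J|Y_d)\ge qA\big[tQ(t)-\varrho f(t)-o(1)\big].
$$

Combining the three estimates, (15) is at least
$$
qA\Big\{(1-\gamma)\big[tQ(t)-\varrho f(t)\big]-\big[f(t)-tQ(t)\big]-o(1)\Big\}.
$$
As $t\to\infty$, $tQ(t)/f(t)\to1$. The terms in braces other than $o(1)$, divided by $f(t)$, thus tend to $(1-\gamma)(1-\varrho)>0$. Choosing first $t$ and then $A$ large proves (11). ∎
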